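\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\let\le\leqslant
\let\ge\geqslant

\title{Rectangles of every large area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Graham asked whether every finite colouring of the plane has a colour class containing the vertices of a rectangle of every area. Kova\v{c} found a measurable counterexample, and asked whether for measurable colourings the statement becomes true once small areas are excluded. We show that it does. More generally, for each $n\ge 2$, every measurable subset of $\R^n$ of positive upper Banach density contains the $2^n$ vertices of a rectangular box of every sufficiently large volume. This was previously known only for boxes of dimension less than $n$. The main step is a smoothing inequality for rectangles of unit area, whose proof has one step resembling the averaging over light rays that Davies used for the chromatic number of spacetime.
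\end{abstract}

\section{Introduction}\label{intro}

In 1980, Graham~\cite{Graham} proved that in any finite colouring of $\R^2$, one of the colour classes contains the vertices of a right-angled triangle of every area. Erd\H{o}s and Graham~\cite{EG} asked whether triangles can be replaced by rectangles. Kova\v{c}~\cite{Kovac} showed that they cannot, by giving a measurable $25$-colouring with no monochromatic rectangle of area $1$. Hu and Liu~\cite{HL} have since reduced the number of colours to $21$.

Such a colouring does not exclude rectangles of all large areas. Accordingly, Kova\v{c}~\cite[Problem~5]{Kovac} asked whether, for $n\ge2$, every finite measurable colouring of $\R^n$ has a colour class containing the vertices of an $n$-dimensional rectangular box of every sufficiently large volume. For boxes of smaller dimension $m$, this follows from work of Lyall and Magyar~\cite{LM} when $n\ge 2m$, and Kova\v{c}~\cite{Kovac} proved it when $n\ge m+1$. He left open the case $n=m$, which includes rectangles in the plane. We answer his question for every $n$.

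\begin{theorem}\label{colour}
Let $n\ge2$. Every finite measurable colouring of $\R^n$ has a colour class that contains the $2^n$ vertices of a rectangular box of every sufficiently large volume.
\end{theorem}

Rescaling Kova\v{c}'s colouring shows that the threshold cannot be bounded in terms of the number of colours. It is also necessary to allow rotations. If $(x,y)$ is given the colour $\lfloor 5xy\rfloor \bmod 5$, then every monochromatic axis-parallel rectangle has area within $2/5$ of an integer.

The \emph{upper Banach density} of a measurable set $A\subseteq\R^n$ is
\[
\limsup_{R\to\infty}\ \sup_{x\in\R^n}\frac{|A\cap(x+[0,R]^n)|}{R^n}.
\]
It is positive for at least one colour class, so Theorem~\ref{colour} is contained in the following.

\begin{theorem}\label{density}
Let $n\ge2$. Every measurable set $A\subseteq\R^n$ of positive upper Banach density contains the $2^n$ vertices of a rectangular box of every sufficiently large volume.
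\end{theorem}

We obtain this from a quantitative statement in the plane.

\begin{theorem}\label{finite}
There is an absolute constant $C$ with the following property. Let $0<\delta\le1/2$, let $J\ge\delta^{-C}$, and let $V_1,\dots,V_J\in(0,R^2]$ satisfy $V_{j+1}\ge4V_j$. Then every measurable set $A\subseteq[0,R]^2$ with $|A|\ge\delta R^2$ contains the vertices of a rectangle of area $V_j$ for some $j$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{density} from Theorem~\ref{finite}]
By the pigeonhole principle, there is a positive integer $m_n$ such that $A\cap(A-m_ne_n)$ has positive upper Banach density. Doing this in each of the directions $e_n,\dots,e_3$ gives a set $A'$ of positive upper Banach density with $A'+\{0,m_3e_3\}+\dots+\{0,m_ne_n\}\subseteq A$. (If $n=2$, take $A'=A$.) If the theorem fails for $A$, there is an infinite sequence with $V_{j+1}\ge 4V_j$ such that no slice of $A'$ parallel to the $(e_1,e_2)$-plane contains a rectangle of any area $V_j$. By Fubini's theorem, there is a $\delta>0$ such that for arbitrarily large $R$, some such slice is measurable and has density at least $\delta$ in a square of side $R$. This contradicts Theorem~\ref{finite}.
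\end{proof}

The main difficulty is to show that the number of rectangles of area $V$ cannot oscillate rapidly with $V$. Identify $\R^2$ with $\C$. Fix a smooth probability density $w$ supported in $(2,3)$, and a smooth function $\kappa$ supported in $[-1,1]$ with $\int\kappa=0$. Given $a,\theta,s$, let
\[
u=ae^{i\theta},\qquad v=\frac{1+s}{a}\,ie^{i\theta},
\]
which are the sides of a rectangle of area $1+s$. For $M\ge2$ and $f_1,\dots,f_4:\R^2\to\C$, let
\[
T_\theta=\iiint f_1(p)f_2(p+u)f_3(p+v)f_4(p+u+v)\,w(a)\,M\kappa(Ms)\,ds\,da\,dp,
\qquad
\Lambda_M=\frac1{2\pi}\int_0^{2\pi}T_\theta\,d\theta .
\]
Call a measurable function \emph{admissible} if it has modulus at most $1$ and vanishes outside $\Omega=[-10,10]^2$.

\begin{theorem}\label{smoothing}
There are $c_0,C>0$, depending only on $w$ and $\kappa$, such that $|\Lambda_M|\le CM^{-c_0}$ for all $M\ge2$ and all admissible $f_1,\dots,f_4$.
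\end{theorem}

One step of our proof uses a resonance principle like that in the argument of Davies~\cite{Davies} on the chromatic number of spacetime. He averages along light rays of $\R^{2,1}$, and uses the fact that a frequency can resonate with at most two of their directions unless it is essentially trivial. Although our problem is Euclidean, a similar mechanism is available. Applying the Cauchy--Schwarz inequality twice along the tangent lines of the hyperbola $ab=1$ turns $T_\theta$ into a convolution along (a small perturbation of) the curve $(a,1/a,2\log a)$. The tangents of this curve are light rays for the form $4xy+z^2$, so only low frequencies contribute. This eventually lets us assume that each $f_j$ is a piecewise quadratic phase. The gradients of these phases then give an infinitesimal motion of the plane that preserves many rectangles of a fixed area but changes their side lengths, and we prove that there is no such motion.

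Several other ideas are borrowed. The route from local linearisation to a sublevel set estimate is that of Christ, Durcik and Roos~\cite{CDR}, and we pass to dual functions as in Peluse and Prendiville~\cite{PP}. Extracting a quadratic phase from a restriction estimate below $L^4$ is familiar from refined Strichartz inequalities~\cite{MVV}. Lemma~\ref{affine} adapts sum-product arguments of Bourgain, Katz and Tao~\cite{BKT} and of Bourgain~\cite{BourgainSum}. The deduction of Theorem~\ref{finite} from Theorem~\ref{smoothing} follows the scheme of Bourgain~\cite{Bourgain}, as developed in~\cite{CMP,DK,Kovac}.

We use both measurability and the freedom to vary the shape of the rectangle, and so our proof does not reach either of the following.

\begin{conjecture}
Theorem~\ref{colour} holds for arbitrary finite colourings.
\end{conjecture}

\begin{conjecture}
Every measurable subset of $\R^2$ of positive upper Banach density contains the vertices of a square of every sufficiently large area.
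\end{conjecture}

Section~\ref{prelims} collects the tools that we quote, and proves the resonance and rigidity lemmas. Theorems~\ref{smoothing} and~\ref{finite} are proved in Section~\ref{proof}.

\section{Preliminaries}\label{prelims}

We write $e(x)=e^{2\pi ix}$. Theorem~\ref{smoothing} will be proved by contradiction, along a sequence of values of $M$ tending to infinity. From Lemma~\ref{affine} until the end of that proof, all objects may depend on $M$. We write $X\lessapprox Y$, $Y\gtrapprox X$ or $X=\tO(Y)$ if $|X|\le M^{o(1)}Y$, uniformly in any free variables. A set is \emph{large} if its Lebesgue measure is $\gtrapprox1$. A function called \emph{bounded} need only be bounded for each $M$, with no control on the bound. We set $\eps=M^{-1/20}$.

We use two classical estimates. The first is van der Corput's lemma~\cite[Chapter~VIII]{Stein}: if $|\phi^{(k)}|\ge\lambda$ on an interval, and $\phi'$ is monotone in the case $k=1$, then the integral of $e(\phi)\psi$ over that interval is $O_k(\lambda^{-1/k}(\|\psi\|_\infty+\|\psi'\|_1))$. The second is the Remez inequality~\cite{BG}: if a polynomial $P$ on $\R^d$ has degree at most $k$ and a coefficient of modulus at least $1$, then $\{|P|\le\eta\}$ meets a fixed ball in measure $O(\eta^{1/k})$. In particular, a polynomial of bounded degree that is $\tO(\eps)$ on a large subset of a fixed ball has coefficients $\tO(\eps)$.

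For $g:\R^2\to\C$, define the \emph{box norm} $\|g\|_\theta$ by
\[
\|g\|_\theta^4=\int g(x,y)\,\overline{g(x',y)}\,\overline{g(x,y')}\,g(x',y')\,dx\,dx'\,dy\,dy',
\]
where $(x,y)$ are coordinates in the basis $e^{i\theta},ie^{i\theta}$. The Cauchy--Schwarz inequality gives $\|g\|_\theta\le\|g\|_{L^2}$ and
\begin{equation}\label{box}
\Big|\int g(x,y)\alpha(x)\beta(y)\,dx\,dy\Big|\le\|g\|_\theta\|\alpha\|_{L^2}\|\beta\|_{L^2}.
\end{equation}
For $(\xi,\mu)\in\R^2\times\R$, let $Eg(\xi,\mu)=\int g(p)e(\xi\cdot p+\mu|p|^2)\,dp$. Expanding the fourth power (compare~\cite{Foschi}) and writing $u$ in polar coordinates gives
\begin{equation}\label{strichartz}
\|Eg\|_{L^4}^4=\int g(p)\,\overline{g(p+u)}\,\overline{g(p+v)}\,g(p+u+v)\,\delta_0(2u\cdot v)\,dv\,du\,dp=\frac14\int_0^{2\pi}\|g\|_\theta^4\,d\theta
\end{equation}
for Schwartz functions $g$. The equality of the outer terms extends to $g\in L^2$ by continuity. We need a restriction estimate with some exponent below $4$.

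\begin{theorem}[Tao~\cite{TaoRestriction}]\label{restriction}
If $g$ is supported in a unit square, then $\|Eg\|_{L^{7/2}(\R^3)}=O(\|g\|_\infty)$.
\end{theorem}

We also need the standard sumset estimates, for Lebesgue measure. Parts (i), (ii) and (iv) below are Ruzsa's triangle inequality, Ruzsa's covering lemma and the Balog--Szemer\'edi--Gowers theorem; see~\cite{TaoProduct}. Part (iii) is the Pl\"unnecke--Ruzsa inequality~\cite{TV}, which transfers from $\mathbb{Z}^d$ by approximating $X$ from inside by finite unions of cubes.

\begin{theorem}\label{sumsets}
Let $X,Y,Z\subseteq\R^d$ be non-empty bounded open sets, and let $K\ge2$.
\begin{enumerate}[(i)]
\item $|X-Z||Y|\le|X-Y||Y-Z|$.
\item Every bounded set $S$ is covered by at most $|X-S|/|X|$ translates of $X-X$.
\item If $|X-X|\le K|X|$, then the iterated sumsets satisfy $|kX-kX|\le K^{O_k(1)}|X|$.
\item If $\|1_X*1_Y\|_{L^2}^2\ge|X|^{3/2}|Y|^{3/2}/K$, then there are open sets $X'\subseteq X$ and $Y'\subseteq Y$, each of relative measure at least $K^{-O(1)}$, with $|X'+Y'|\le K^{O(1)}|X|^{1/2}|Y|^{1/2}$.
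\end{enumerate}
\end{theorem}

Our first lemma is a continuous analogue of Davies' bound on the number of resonant light rays.

\begin{lemma}\label{rays}
Let $\gamma(a)=\big(a+d,\ (1+s)/a-d/a^2+\sigma_0\big)$, where $|d|$ and $|s|$ are less than a small absolute constant. Then for all non-zero $(\xi,\nu)\in\R^2\times\R$,
\[
\int e\big(\xi\cdot\gamma(a)+2\nu\log a\big)\,a^2w(a)\,da=O\big(|(\xi,\nu)|^{-1/3}\big).
\]
\end{lemma}

\begin{proof}
Let $\phi$ be the phase. If $d=s=0$, then $\phi'(a)$ is the scalar product of $(\xi,\nu)$ with the light-like vector $(1,-a^{-2},2a^{-1})$. It equals $a^{-2}(\xi_1a^2+2\nu a-\xi_2)$, and so has at most two zeros, counted with multiplicity. By compactness, $|\phi'|+|\phi''|+|\phi'''|\ge c|(\xi,\nu)|$ on $[2,3]$ for some $c>0$, and this persists for small $d$ and $s$. The first four derivatives of $\phi$ are $O(|(\xi,\nu)|)$ and are rational functions of bounded degree. Hence $[2,3]$ splits into $O(1)$ intervals, on each of which van der Corput's lemma applies with some $k\le3$ and with $\lambda$ comparable to $|(\xi,\nu)|$.
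\end{proof}

The remaining two lemmas concern infinitesimal motions, which we record in the ring $\D=\C[\tau]/(\tau^2)$. We call $x$ the \emph{base} and $y$ the \emph{$\tau$-part} of $x+\tau y$. Complex conjugation acts on both. We identify $\D$ with $\R^4$, so that multiplication by an element with base $x$ scales measure by $|x|^4$.

\begin{lemma}\label{affine}
Let $U\subseteq\C$ be an open set on which $|\zeta|\lessapprox1$, and let $F:U\to\C$ be bounded and continuous. Let $T\subseteq\C$ be a large set on which $|t|,|t|^{-1},|1-t|^{-1}\lessapprox1$, and let $D:T\to\C$ be bounded and measurable. Suppose that for every $t\in T$ there is a large set of pairs $(\zeta_0,\zeta_1)\in U^2$ for which $\zeta=(1-t)\zeta_0+t\zeta_1$ lies in $U$ and
\begin{equation}\label{leibniz}
F(\zeta)=(1-t)F(\zeta_0)+tF(\zeta_1)+D(t)(\zeta_1-\zeta_0)+\tO(\eps).
\end{equation}
Then there are $\alpha,\beta\in\C$ such that $F(\zeta)=\alpha\zeta+\beta+\tO(\eps)$ on a large subset of $U$.
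\end{lemma}

\begin{proof}
For bounded open sets $X,Y\subseteq\D$, write $X\sim Y$ if $|X|,|Y|\gtrapprox\eps^2$ and $|X-Y|\lessapprox\eps^2$. This relation is symmetric, and it is transitive by Theorem~\ref{sumsets}(i). If $X\sim X$, $Y\sim Y$ and $|X\cap Y|\gtrapprox\eps^2$, then $X\sim X\cap Y\sim Y$.

Let $\hat t=t+\tau D(t)$, and let $A_K=\{\zeta+\tau y:\zeta\in U,\ |y-F(\zeta)|<K\eps\}$. Choose $1\le K\lessapprox1$ so that $(1-\hat t)x_0+\hat tx_1$ lies in $A=A_K$ whenever $x_0,x_1\in A_1$ have bases satisfying~\eqref{leibniz}. Then $1_A*1_{-\hat tA}$ has integral $\gtrapprox\eps^4$ over the set $(1-\hat t)A$, which has measure $\lessapprox\eps^2$. So $\|1_A*1_{-\hat tA}\|_{L^2}^2\gtrapprox\eps^6$, and Theorem~\ref{sumsets}(iv) gives $B_t,C_t\subseteq A$ with $B_t\sim\hat tC_t$.

The sets $B_t\times C_t$ have relative measure at least $\eta$ in $A\times A$, for some $\eta\gtrapprox1$. By the Cauchy--Schwarz inequality, a subfamily whose pairwise intersections have relative measure less than $\eta^2/2$ has at most $2/\eta$ members. Taking a maximal such subfamily, we find $t_0\in T$ such that $|B_t\cap B_{t_0}|,|C_t\cap C_{t_0}|\gtrapprox\eps^2$ for all $t$ in a set of outer measure $\gtrapprox1$. Write $C=C_{t_0}$. For these $t$,
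\[
\hat tC\sim\hat tC_t\sim B_t\sim B_{t_0}\sim\hat t_0C .
\]
Call $x\in\D$ \emph{tame} if its base is $\tO(1)$ and $|C-xC|\lessapprox\eps^2$. Since $|C-xC|$ is lower semicontinuous in $x$, there is a large measurable set $T_0\subseteq T$ on which $\hat t/\hat t_0$ is tame.

Let $H=C-C$. By Theorem~\ref{sumsets}(ii) and (iii), $H+H$ is covered by $\tO(1)$ translates of $H$, and $|C-xC|\lessapprox\eps^2$ holds if and only if $xC$ is covered by $\tO(1)$ translates of $H$. Therefore sums, differences and products of two tame elements are tame. So is the inverse of a tame element whose base has modulus $\gtrapprox1$, directly from the definition. We use these operations only a bounded number of times in succession.

The set $C'$ of bases of elements of $C$ is large, and $|C-\tau yC|\ge|y|^2|C'|^2$. Hence if $\tau y$ is tame, then $y=\tO(\eps)$. It follows that
\begin{equation}\label{unique}
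\text{tame elements with the same base have $\tau$-parts differing by $\tO(\eps)$.}
\end{equation}

Next, let $x\in\C$ with $|x|\le1$. The map $(t,t')\mapsto t+xt'$ sends $T_0^2$ into a disc of radius $\tO(1)$, so on one of its fibres $t'$ ranges over a large set. Thus there are $t_1,\dots,t_4\in T_0$ with $t_1-t_2=x(t_3-t_4)$ and $|t_3-t_4|\gtrapprox1$. Then
\[
\frac{\hat t_1-\hat t_2}{\hat t_3-\hat t_4}=x+\tau m(x)
\]
is tame, and the function $m$ so defined is bounded. As $1$ is tame, \eqref{unique} gives $2m(x)=m(2x)+\tO(\eps)$ on $[0,1/2]$, and $2m(x)=m(2x-1)+\tO(\eps)$ on $[1/2,1]$. Taking suprema shows that $m=\tO(\eps)$ on $[0,1]$. Comparing $(i+\tau m(i))^2$ with $-1$ shows that $m(i)=\tO(\eps)$.

For $t\in T_0$, write $t/t_0=(\pm x_1\pm ix_2)/x_3$ with $x_1,x_2,x_3\in[0,1]$ and $x_3\gtrapprox1$. We obtain a tame element with base $t/t_0$ and $\tau$-part $\tO(\eps)$. By~\eqref{unique}, the $\tau$-part of $\hat t/\hat t_0$ is also $\tO(\eps)$, which says that
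\[
D(t)=tD(t_0)/t_0+\tO(\eps)\qquad(t\in T_0).
\]
By Fubini's theorem, we may fix $\zeta_0,\zeta_1$ with $|\zeta_1-\zeta_0|\gtrapprox1$ so that~\eqref{leibniz} holds for a large set of $t\in T_0$. Up to $\tO(\eps)$, its right side is now an affine function of $t$, and hence of $\zeta$.
\end{proof}

In the next lemma, $W_1,W_2,W_3$ should be thought of as velocities of three vertices of a rectangle. The hypothesis says that the right angle and the area are preserved to first order. The conclusion says that the side lengths are too.

\begin{lemma}\label{rigid}
Let $W_1,W_2,W_3$ be bounded continuous complex functions on an open subset of $\C$. Let $\G$ be a large open set of pairs $(p,u)\in\C^2$ with $|p|\le20$ and $1/4\le|u|\le4$, such that $p$, $p+u$ and $p+v$ lie in that subset, where $v=i/\bar u$. Put
\[
X=\frac{W_2(p+u)-W_1(p)}{u},\qquad Y=\frac{W_3(p+v)-W_1(p)}{v}.
\]
If $X+\overline Y=\tO(\eps)$ on $\G$, then $\Re X=\tO(\eps)$ on a large subset of $\G$.
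\end{lemma}

\begin{proof}
We first claim that there is a polynomial $P_2\in\C[z]$ of degree at most $2$ such that $W_2(p+u)=P_2(p+u)+\tO(\eps)$ on a large open subset of $\G$. Let $S$ be the open set of those $z$ for which $\{p:(p,z-p)\in\G\}$ has measure greater than a small constant times $|\G|$. We may discard the pairs with $p+u\notin S$, and it suffices to approximate $W_2$ on a large subset of $S$.

Let $\iota_p(z)=p+i/\overline{(z-p)}$. For $(p,z-p)\in\G$ and $z'=\iota_p(z)$, put $\hat p=p+\tau W_1(p)$, $\hat z=z+\tau W_2(z)$ and $\hat z'=z'+\tau W_3(z')$. The hypothesis becomes
\begin{equation}\label{mobius}
\overline{\hat z'}=\overline{\hat p}-\frac{i}{\hat z-\hat p}+\tau\,\tO(\eps).
\end{equation}
The \emph{cross-ratio} of a quadruple $\mathbf z=(q,z_0,z_1,z_2)$ is $(\zeta_2-\zeta_0)/(\zeta_1-\zeta_0)$, where $\zeta_k=1/(z_k-q)$. Its invariance under M\"obius maps is an algebraic identity, valid over $\D$.

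Call $(p,\mathbf z)$ an \emph{edge}, with left end $\mathbf z$ and right end $\iota_p(\mathbf z)$, if $(p,z-p)\in\G$ for all four entries $z$ of $\mathbf z$ and these entries are $\eta$-separated. By H\"older's inequality, the set of edges is large for a suitable $\eta\gtrapprox1$. Lift left ends to $\D^4$ using $W_2$, and right ends using $W_3$. By~\eqref{mobius}, the lifted ends of an edge have conjugate cross-ratios, up to $\tau\,\tO(\eps)$. The sizes of the $W_j$ play no role here, since the $\tau$-part of a cross-ratio is linear in the $\tau$-parts of its entries, with coefficients depending only on their bases.

Consider walks of six edges that begin at a left end, and let $p_1,\dots,p_6$ be the parameters of these edges. There is a large set of starting points, each of which admits a large set of $(p_1,\dots,p_6)$. To see this, let $\mathcal E_6$ be the set of all edges. For $k=5,\dots,1$, obtain $\mathcal E_k$ from $\mathcal E_{k+1}$ by deleting each edge whose right end (for odd $k$) or left end (for even $k$) has degree less than $\eta'$ in $\mathcal E_{k+1}$. Here the degree of an end is the measure of the set of parameters of its edges. The Jacobian of $\iota_p$ is bounded above and below, so each round removes measure $O(\eta')$. For a suitable $\eta'\gtrapprox1$ the set $\mathcal E_1$ is therefore large, and we take the $k$th edge of the walk from $\mathcal E_k$.

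A walk from $\mathbf z$ ends at $g(\mathbf z)$, where $g=(\iota_{p_6}^{-1}\iota_{p_5})(\iota_{p_4}^{-1}\iota_{p_3})(\iota_{p_2}^{-1}\iota_{p_1})$. We have
\[
\frac1{\iota_{p'}^{-1}\iota_p(z)-p'}=\frac1{z-p}+i(\bar p-\bar p'),
\]
so $g$ is given by a real polynomial map $\C^6\to\mathrm{SL}_2(\C)$. Take a point where $p_1=p_2$, $p_3=p_4$ and $p_5=p_6$, with $p_1,p_3,p_5$ distinct. There $g$ is the identity, and its derivative with respect to $(p_1,p_3,p_5)$ in the direction $(b_1,b_3,b_5)$ is the vector field
\[
-\sum_{k=1,3,5}\big(b_k+i\,\overline{b_k}\,(z-p_k)^2\big).
\]
If this field vanishes, then $\sum b_k=0$ by the coefficient of $z^2$, and then every $b_k$ is zero because the three squares are linearly independent. Thus the Jacobian of $g$ in $(p_1,p_3,p_5)$, taken with respect to an invariant frame, is a fixed non-zero polynomial.

By the Remez inequality, any large set of walk parameters has a large subset on which this Jacobian has modulus $\gtrapprox1$. Fix $p_2,p_4,p_6$ so that the corresponding slice is large. Points have boundedly many non-degenerate preimages by B\'ezout's theorem, so the area formula shows that $g$ ranges over a set of Haar measure $\gtrapprox1$. In terms of the images $q,z_0,z_1$ of three fixed points, Haar measure is a constant times $|q-z_0|^{-2}|q-z_1|^{-2}|z_0-z_1|^{-2}\,dq\,dz_0\,dz_1$. Hence the first three entries of $g(\mathbf z)$ range over a large subset of $\C^3$.

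The starting points have a large set of cross-ratios $t$. For each such $t$, we have found a number $D(t)$ and a large set of triples $(q,z_0,z_1)$, each extending to an $\eta$-separated quadruple in $S^4$ whose lift has cross-ratio $t+\tau(D(t)+\tO(\eps))$. We may take $D$ bounded with values in $\eps\mathbb Z[i]$, and so we may take it measurable. By Fubini's theorem, we can fix $q$ so that for a large set of $t$ there remains a large set of pairs $(z_0,z_1)$. For $z\in S$ with $|z-q|>\eta/2$, put $\zeta=1/(z-q)$ and let
\[
F(\zeta)=-\zeta^2\big(W_2(z)-W_2(q)\big),
\]
which is the $\tau$-part of $1/(\hat z-\hat q)$. The statement about cross-ratios is now exactly~\eqref{leibniz}. By Lemma~\ref{affine}, $W_2(z)=W_2(q)-\alpha(z-q)-\beta(z-q)^2+\tO(\eps)$ on a large subset of $S$. This proves the claim.

Reflecting the plane interchanges the roles of $W_2$ and $W_3$. So, after shrinking $\G$ twice, we may replace both by polynomials $P_2,P_3$ of degree at most $2$. Let $c_2,c_3$ be their coefficients of $z^2$. Since $\bar v=-i/u$, the hypothesis reads
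\[
\frac{P_2(p)-W_1(p)-i\overline{c_3}}{u}+\Big(P_2'(p)+\overline{P_3'(p)}\Big)+\Big(c_2+i\,\overline{(P_3(p)-W_1(p))}\Big)u=\tO(\eps).
\]
Keep only those $p$ that occur with a large set of $u$. For these $p$, all three coefficients are $\tO(\eps)$ by the Remez inequality. The middle one is $2c_2p+2\overline{c_3p}$ plus a constant, so $c_2,c_3=\tO(\eps)$. The other two now show that $P_2(p)$ and $P_3(p)$ both equal $W_1(p)+\tO(\eps)$, so $P_2-P_3$ has coefficients $\tO(\eps)$. Returning to the middle one, we get $\Re P_2'(p)=\tO(\eps)$. Finally, $X=(P_2(p)-W_1(p))/u+P_2'(p)+c_2u+\tO(\eps)$, and so $\Re X=\tO(\eps)$.
\end{proof}

\section{Proof}\label{proof}

We begin with rectangles of a single orientation. Let $\rho=M^{-7/8}$ and $G_z(p)=e^{-\pi|p-z|^2/\rho^2}$.

\begin{lemma}\label{frame}
If $f_1,\dots,f_4$ are admissible and $|T_\theta|\gtrapprox1$, then $\int\|f_jG_z\|_\theta\,dz\gtrapprox\rho$ for each $j$.
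\end{lemma}

\begin{proof}
In the coordinates given by $e^{i\theta},ie^{i\theta}$, we have
\[
T_\theta=\int f_1(x,y)f_2(x',y)f_3(x,y')f_4(x',y')\,\mathcal K(x'-x,y'-y),\qquad\mathcal K(a,b)=aw(a)M\kappa(M(ab-1)).
\]
The substitutions $(x,x')\mapsto(-x',-x)$ and $(y,y')\mapsto(-y',-y)$ permute the four functions, so we may assume that $j=4$.

Let $r=M^{-2/3}$ and $r_1=M^{-1.01}$. For $h,h'\in[0,r]$ and $\sigma\in[0,r_1]$, make the measure-preserving substitution
\[
(x,x',y,y')\mapsto(x+h,\ x'+h',\ y+h'/a^2,\ y'+h/a^2+\sigma),\qquad a=x'-x.
\]
Near the support of $\mathcal K$, it changes $a$ by $O(r)$ and $ab$ by $O(r/M+r^2+r_1)$. So we may leave the argument of $\mathcal K$ unchanged, at the cost of an error $O(M^{-0.01})$. Now average over $h,h',\sigma$. The factor $f_2$ depends only on $h'$, and the factor $f_3$ only on $(h,\sigma)$. Two applications of the Cauchy--Schwarz inequality remove these factors, and replace the averaging variables by copies $h_0',h_1'$ and $(h_0,\sigma_0),(h_1,\sigma_1)$. Apply H\"older's inequality in the outer variables, and fix $h_0,h_0',\sigma_0$ and $s=ab-1$ by the pigeonhole principle.

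From now on $h,h',\sigma$ denote $h_1-h_0$, $h_1'-h_0'$ and $\sigma_1-\sigma_0$. With
\[
\Delta_j(p;h,k)=f_j(p)\,\overline{f_j(p+(h,0))}\,\overline{f_j(p+(0,k))}\,f_j(p+(h,k)),
\]
we have obtained
\begin{equation}\label{afterCS}
\Big|\iint\!\int_I\int_{I'}\Delta_1(p;h,h'/a^2)\ \mathbb E_\sigma\,\Delta_4(p+\gamma(a);h',h/a^2+\sigma)\,w(a)\,dh'\,dh\,da\,dp\Big|\gtrapprox r^2.
\end{equation}
Here $\gamma$ is the curve of Lemma~\ref{rays} with $d=h_0'-h_0$, the intervals $I,I'$ lie in $[-r,r]$, and $\sigma$ is uniform on a subinterval of $[-r_1,r_1]$ of length $r_1$. After discarding small $h,h'$ and using the pigeonhole principle again, we may assume that each of $I,I'$ lies in an interval $\pm[r',2r']$ with $r'\gtrapprox r$.

Put $\omega=hh'/a^2$. It lies in an interval $I_0$ of the form $\pm[\omega_0,9\omega_0]$, where $r^2\lessapprox\omega_0\le r^2$. Define functions on $\R^2\times\R$ by
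\[
\Phi_\omega(p,\log|h|)=\Delta_1(p;h,\omega/h),\qquad
\Psi_\omega(p,\log|h'|)=\mathbb E_\sigma\,\Delta_4(p;h',\omega/h'+\sigma)
\]
for $h\in I$ and $h'\in I'$, and zero elsewhere. Their $L^1$ and $L^2$ norms are $O(1)$. The integral in~\eqref{afterCS} equals
\[
\int_{I_0}\iiint\Phi_\omega(p,t)\,\Psi_\omega\big(p+\gamma(a),\ \log|\omega|-t+2\log a\big)\,a^2w(a)\,da\,dp\,dt\,d\omega .
\]
By Plancherel's theorem and Lemma~\ref{rays}, the frequencies $(\xi,\nu)$ of modulus greater than $K$ contribute $O(K^{-1/3}r^2)$. Choosing a suitable $K\lessapprox1$, we find a single frequency $(\xi,\nu)$ such that $F(\omega)=\widehat{\Psi_\omega}(\xi,\nu)$ satisfies $\int_{I_0}|F|\gtrapprox r^2$. Hence also $\int_{I_0}|F|^2\gtrapprox r^2$.

We next find a single frequency in the variable $\omega$. For fixed $x$ and $h$, let $H(y)=f_4(x,y)\overline{f_4(x+h,y)}$. Then
\[
\mathbb E_\sigma\int e(-\xi_2y)\Delta_4((x,y);h,\omega/h+\sigma)\,dy=\int\widehat H(\eta+\xi_2)\,\overline{\widehat H(\eta)}\ \mathbb E_\sigma e(-\eta\sigma)\ e(-\eta\omega/h)\,d\eta .
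\]
We have $\|H\|_{L^2}=O(1)$ and $\mathbb E_\sigma e(-\eta\sigma)=O(1/(r_1|\eta|))$. Integrating over $x$ and over $h\in I'$, we see that $F(\omega)=\int e(\lambda\omega)\,d\mu(\lambda)$ for a complex measure $\mu$ of total variation $O(1)$. Since $|\eta|\le M^{1.02}$ implies $|\eta/h|\le M^{1.7}$, the variation of $\mu$ on $|\lambda|>M^{1.7}$ is $O(M^{-0.01})$.

Let $\psi\ge1_{I_0}$ be a fixed smooth bump function of $\log|\omega/\omega_0|$ on the half-line containing $I_0$, and zero elsewhere. Expanding $\overline F$ in $\int|F|^2\psi$ gives some $|\lambda|\le M^{1.7}$ with
\[
\Big|\int F(\omega)\psi(\omega)e(-\lambda\omega)\,d\omega\Big|\gtrapprox r^2 .
\]
Insert the definition of $F$ and substitute $\omega=hk$. Fourier inversion in $\log|hk|$ writes $\psi(hk)$ as a superposition, of total mass $O(1)$, of products of a function of $h$ and a function of $k$. Fix one such product, fix $\sigma$, and translate $k$ by $\sigma$. This gives
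\[
\Big|\iiint\Delta_4(p;h,k)\,e(-\xi\cdot p-\lambda hk)\,\chi_1(h)\chi_2(k)\,dh\,dk\,dp\Big|\gtrapprox r^2,
\]
where $\chi_1,\chi_2$ have modulus at most $1$ and are supported within $O(r)$ of $0$. Taking $q=p+(h,k)$ as the outer variable, we get
\[
\int\Big|\iint f_4(x,y)\,e(-\lambda xy)\,\alpha_q(x)\beta_q(y)\,dx\,dy\Big|\,dq\gtrapprox r^2,
\]
where $|\alpha_q|,|\beta_q|\le1$ and the product $\alpha_q(x)\beta_q(y)$ is supported within $O(r)$ of $q$.

Finally, insert the identity $1=2\rho^{-2}\int G_z(x,y)^2\,dz$. Up to factors that depend on only one of $x,y$, the phase $e(-\lambda xy)$ equals $e(-\lambda(x-z_1)(y-z_2))$. Replacing the latter by $1$ costs $O(|\lambda|\rho^2r^2)=O(M^{-0.05}r^2)$ in total. Since $G_z$ is itself a product, \eqref{box} bounds what remains by
\[
2\rho^{-2}\iint\|f_4G_z\|_\theta\,\|G_z\alpha_q\beta_q\|_{L^2}\,dq\,dz=O\Big(\rho^{-1}r^2\int\|f_4G_z\|_\theta\,dz\Big).\qedhere
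\]
\end{proof}

We now let the orientation vary. Divide $\Omega$ into a grid of squares of side $\ell=1/\lceil M^{0.9}\rceil$. A \emph{chirp} is a real function of the form $\mu|p|^2+\xi\cdot p+c$. A \emph{piecewise chirp} is a function on $\Omega$ that agrees with a chirp on each grid square.

\begin{lemma}\label{chirps}
If $|\Lambda_M|\gtrapprox1$ for some admissible functions, then $|\Lambda_M|\gtrapprox1$ for functions $f_j=e(\phi_j)1_\Omega$, where $\phi_1,\dots,\phi_4$ are piecewise chirps.
\end{lemma}

\begin{proof}
We replace the functions one at a time. Write $\Lambda_M=\int_\Omega f_jF$, where $F=O(1)$ depends only on the other three functions. Then $\int_\Omega|F|^2\gtrapprox1$, so we still have $|\Lambda_M|\gtrapprox1$ after replacing $f_j$ by an admissible constant multiple $f$ of $\overline F1_\Omega$. It suffices to find a piecewise chirp $\phi$ with $|\int fe(-\phi)|\gtrapprox1$.

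We have $|T_\theta|\gtrapprox1$ for a large set of $\theta$. Lemma~\ref{frame} applies uniformly on this set, since $\theta$ was allowed to depend on $M$. Put $g_z(p)=f(z+\rho p)e^{-\pi|p|^2}$, so that $\|fG_z\|_\theta=\rho\|g_z\|_\theta$. The contribution of $|z|>20$ is negligible, so H\"older's inequality and~\eqref{strichartz} give $\int_{|z|\le20}\|Eg_z\|_{L^4}^4\,dz\gtrapprox1$. Summing Theorem~\ref{restriction} over unit squares gives $\|Eg_z\|_{L^{7/2}}=O(1)$. Hence $\|Eg_z\|_{L^4}^4=O(\|Eg_z\|_\infty^{1/2})$, and so $\int_{|z|\le20}\|Eg_z\|_\infty\,dz\gtrapprox1$.

For a grid square $S$ with centre $p_S$, let $m(S)$ be the supremum of $|\int_Sfe(-\phi)|$ over all chirps $\phi$. Approximating $G_z$ by a constant on each square gives
\[
\|Eg_z\|_\infty\le\rho^{-2}\sum_SG_z(p_S)\,m(S)+O(\ell/\rho).
\]
Integrating over $|z|\le 20$ shows that $\sum_Sm(S)\gtrapprox1$. On each square, choose a chirp for which $\int_Sfe(-\phi)$ is real and at least $m(S)/2$.
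\end{proof}

\begin{proof}[Proof of Theorem~\ref{smoothing}]
Suppose that the theorem is false. Since $\Lambda_M=O(1)$, we then have $|\Lambda_M|\gtrapprox1$ along some sequence $M\to\infty$. By Lemma~\ref{chirps}, we may assume that the integrand is $e(\Phi)w(a)M\kappa(Ms)$ whenever all four vertices lie in $\Omega$, where
\[
\Phi(p,a,\theta,s)=\phi_1(p)+\phi_2(p+u)+\phi_3(p+v)+\phi_4(p+u+v).
\]
While each vertex stays in one grid square, $\Phi$ is a polynomial of bounded degree in $p,s,a,1/a,\cos\theta,\sin\theta$, of degree at most $2$ in $s$. At each point, let $m$ be the larger of the values of $|\partial_s\Phi|$ at $s=\pm1/M$, computed from the polynomial valid at that point. Choose $K\lessapprox1$ so that $1/K$ is a sufficiently small constant times $|\Lambda_M|$.

The triples $(p,a,\theta)$ for which a vertex meets a grid line as $s$ ranges over $[-1/M,1/M]$ have measure $O(1/(M\ell))=O(M^{-0.1})$. For all other triples, $m$ does not depend on $s$. If $m\le M/K$, then $\Phi$ varies by at most $2/K$ with $s$, and the integral in $s$ is $O(1/K)$ because $\int\kappa=0$. So the integral over $\Sigma_0=\{m>M/K\}$ has modulus at least $|\Lambda_M|/2$.

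Let $\partial_1,\dots,\partial_4$ be the derivatives in $p_1,p_2,a,\theta$, and let $\Sigma_k=\Sigma_{k-1}\cap\{|\partial_k\Phi|<\eps M\}$. As the $k$th variable varies, the vertices cross $O(1/\ell)$ grid lines. Between crossings, all the conditions above are polynomial inequalities of bounded degree. So each line in the $k$th direction meets $\Sigma_{k-1}\setminus\Sigma_k$ in $O(1/\ell)$ intervals on which $\partial_k\Phi$ is monotone. By van der Corput's lemma, this set contributes $O(1/(\eps M\ell))=O(M^{-0.05})$. Therefore $\Sigma_4$ has measure at least a constant times $|\Lambda_M|/M$.

As $\partial_s\Phi$ is affine in $s$, the part of $\Sigma_0$ on which $|\partial_s\Phi|\le M/K^2$ has measure $O((K^{-1}+M^{-0.1})/M)$. Hence there is a value of $s$, and a large open set of $(p,a,\theta)$ with no vertex on a grid line, on which
\begin{equation}\label{stationary}
|\partial_k\Phi|<\eps M\quad(1\le k\le4),\qquad|\partial_s\Phi|\gtrapprox M.
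\end{equation}

Let $\xi_j\in\C$ be the gradient of $\phi_j$ at the $j$th vertex, and put $\alpha=\xi_2+\xi_4$ and $\beta=\xi_3+\xi_4$. Then
\[
\nabla_p\Phi=\sum_j\xi_j,\quad a\,\partial_a\Phi=\Re(\bar\alpha u-\beta\bar v),\quad\partial_\theta\Phi=-\Im(\bar\alpha u-\beta\bar v),\quad\partial_s\Phi=\Im(\beta/u).
\]
Set $W_1=i\nabla\phi_1/M$, $W_2=-i\nabla\phi_2/M$ and $W_3=-i\nabla\phi_3/M$, and define $X,Y$ as in Lemma~\ref{rigid}. By~\eqref{stationary},
\[
X=\frac{i\beta}{Mu}+O(\eps),\qquad Y=\frac{i\alpha}{Mv}+O(\eps),\qquad X+\overline Y=O(\eps),\qquad|\Re X|\gtrapprox1 .
\]
Scaling both the plane and the $W_j$ by $(1+s)^{-1/2}$ leaves $X$ and $Y$ unchanged and makes $v=i/\bar u$. This contradicts Lemma~\ref{rigid}.
\end{proof}

It remains to count rectangles whose area is only approximately prescribed. Let $A\subseteq[0,R]^2$ have measure at least $\delta R^2$, let $f=1_A$, and let
\[
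\Gamma(a,b)=\frac1{2\pi}\int_0^{2\pi}\!\!\int f(p)f(p+ae^{i\theta})f(p+ibe^{i\theta})f(p+(a+ib)e^{i\theta})\,dp\,d\theta .
\]
This is a continuous function with values in $[0,R^2]$. When one variable is fixed, it is an average of autocorrelations in the other, and so it is the Fourier transform of a positive measure of mass at most $R^2$. Let $g(x)=e^{-\pi x^2}$ and
\[
Q(t,t')=\iint\Gamma(ta,t'b)g(a)g(b)\,da\,db,\qquad Q(t)=Q(t,t).
\]
Since $\widehat g=g$, the function $Q(t,t')$ is non-increasing in each variable. Fix a smooth probability density $\varphi$ supported in $[-1,1]$, and let
\[
N(t)=\int\Gamma(ta,t/a)w(a)\,da,\qquad N_M(t)=\iint\Gamma\big(ta,t(1+s)/a\big)w(a)M\varphi(Ms)\,ds\,da .
\]
If $N(t)>0$, then $A$ contains the vertices of a rectangle of area $t^2$.

\begin{lemma}\label{three}
There is a constant $c>0$ such that for all $0<t\le R$ and all $M,L\ge2$,
\begin{enumerate}[(i)]
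\item $Q(t)\ge c\delta^4R^2$,
\item $N(t)-N_M(t)=O(M^{-c_0}R^2)$, and
\item $N_M(t)-Q(t)=O\big(M\,(Q(t/L)-Q(Lt)+R^2/L)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), fix $\theta$ and cover $[0,R]^2$ by $O(R^2/t^2)$ disjoint squares $S$ of side $t$ and orientation $\theta$. By~\eqref{box}, $\|1_{A\cap S}\|_\theta\ge|A\cap S|/t$. Counting only rectangles inside a single square, this $\theta$ contributes at least a constant times $t^{-6}\sum_S|A\cap S|^4$. Now apply H\"older's inequality.

For (ii), let $\kappa(s)=2\varphi(2s)-\varphi(s)$. Then $N_{2M}(t)-N_M(t)$ is $t^2$ times the form $\Lambda_M$ evaluated at four copies of $f(t\,\cdot)$. Restrict the first copy in turn to each of $O(R^2/t^2)$ unit squares. The other three copies may then be restricted to a common translate of $\Omega$. By Theorem~\ref{smoothing}, $N_{2M}(t)-N_M(t)=O(M^{-c_0}R^2)$. Sum this over $M,2M,4M,\dots$, noting that $N_{2^kM}(t)\to N(t)$ by continuity.

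For (iii), we have $N_M(t)=\iint\Gamma(ta,tb)\,k(a,b)\,da\,db$, where $k(a,b)=aw(a)M\varphi(M(ab-1))$ satisfies $\int k(a,b)\,db=w(a)$. Write
\[
k(a,b)-g(a)g(b)=\big(k(a,b)-w(a)g(b)\big)+\big(w(a)-g(a)\big)g(b).
\]
The Fourier transform of the first term in the variable $b$ is $O(Mg(a)\min(|\eta|,|\eta|^{-1}))$, and
\[
\min(|\eta|,|\eta|^{-1})=O\big(g(\eta/L)-g(L\eta)+1/L\big).
\]
Integrating against the positive measures above, this term contributes $O(M(Q(t,t/L)-Q(t,Lt)+R^2/L))$. By monotonicity, $Q(t,t/L)-Q(t,Lt)\le Q(t/L)-Q(Lt)$. The second term is treated in the same way, using the variable $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Let $t_j=\sqrt{V_j}$, so that $t_{j+1}\ge2t_j$. Each point lies in $O(\log L)$ of the intervals $[t_j/L,Lt_j]$, and $Q$ is monotone with values in $[0,R^2]$. So for some $j$ we have $Q(t_j/L)-Q(Lt_j)=O(R^2\log L/J)$. By Lemma~\ref{three},
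\[
\frac{N(t_j)}{R^2}\ge c\delta^4-O\Big(M^{-c_0}+\frac ML+\frac{M\log L}{J}\Big).
\]
Choose $M$, and then $L$, to be sufficiently large fixed powers of $1/\delta$. The right side is then positive whenever $J\ge\delta^{-C}$ for a sufficiently large constant $C$.
\end{proof}

This also completes the proofs of Theorems~\ref{colour} and~\ref{density}.

\end{document}
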